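\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cSI}{\mathcal{S}_{\mathrm I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Quasi-static processes and approach to equilibrium in translation-invariant quantum chains with nearest-neighbor coupling}
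\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We consider an infinite chain of identical quantum oscillators with a bounded, translation invariant coupling between nearest neighbors. We prove that every smooth path of compact couplings is a $C^\infty$ limit of paths that satisfy the adiabatic theorem at positive temperature: under slow driving, the chain runs through the equilibrium states of constant specific entropy. We also construct time-independent couplings under which every ergodic state of non-minimal energy, with a finite moment of order greater than two of the on-site energy, approaches the equilibrium state of the same specific energy. The thermodynamic limit is taken first. There is no reservoir, noise or disorder, and no ergodic property of the dynamics is assumed.
\end{small}

\section{Introduction}

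Thermodynamics makes two predictions about a thermally isolated body. Left to itself, it relaxes to the equilibrium state that has its energy. Driven slowly from equilibrium, it runs through the equilibrium states that have its entropy. Jak\v si\'c, Pillet and Tauber~\cite{JPT1,JPT2} turned these predictions into precise statements about infinite, translation invariant quantum systems, the \emph{approach to equilibrium} and the \emph{path adiabatic theorem}. Their results are structural. For instance, they show under regularity assumptions that the second statement forces the specific entropy to be constant. They leave open whether the statements hold for any system in a nontrivial way.

We prove both statements for chains in which only nearest neighbors interact. The adiabatic theorem holds for a dense set of smooth protocols, simultaneously on all isentropes (Theorem~\ref{thm:ad}). Approach to equilibrium holds for suitable static couplings, simultaneously for all ergodic initial states of non-minimal energy that obey a moment condition (Theorem~\ref{thm:ate}). Neither result requires passing to a subsequence of time scales.

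Our setting differs from that of~\cite{JPT1,JPT2} in one essential respect. A site has infinitely many energy levels, as the oscillators of Einstein's model of a solid do. The specific entropy is still finite, and the coupling is bounded, so that signals travel at finite speed. The high levels are used in two ways. First, a rare, highly excited site cuts the chain for a very long time, so that on each time scale the chain consists of finite cells. Second, through virtual transitions such a site can gather the contents of an adjacent cell on a single site, where a local term acts on all of them. We use this to control the spectrum of the cell. For the adiabatic theorem we remove all level crossings. For approach to equilibrium we first create large degeneracies and then lift them in a generic basis. Both constructions are repeated on infinitely many scales, in such a way that on any given time scale only a small fraction of the chain is passing from one scale to the next.

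The couplings are thus built for the purpose. We do not settle either question for spins of finite dimension, or for a coupling prescribed in advance.

Sections~\ref{sec:qm} and~\ref{sec:qsm} contain the finite-dimensional facts we need and a survey of earlier work. The theorems are stated and discussed in Section~\ref{sec:main}, and the longer proofs occupy Section~\ref{sec:proofs}. Recurring symbols are listed in Appendix~\ref{app}.

\section{Adiabatic theorems in quantum mechanics}\label{sec:qm}

{\bf Separated groups of eigenvalues.} Let $H(\tau)$, $\tau\in[0,\tau_1]$, be a smooth family of Hermitian matrices, and let $U_T(\tau)$ solve $\ii\partial_\tau U_T=TH(\tau)U_T$, $U_T(0)=\one$. Eigenvalues are always listed in increasing order, with multiplicity.

\begin{thm}[\cite{Ka,ASY}]\label{thm:kato}
Suppose that for every $\tau$ the eigenvalues numbered $i,\dots,j$ are distinct from all the others, and let $P(\tau)$ be their spectral projection. Then
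\[
\sup_\tau\|U_T(\tau)P(0)U_T(\tau)^*-P(\tau)\|=O(T^{-1}).
\]
\end{thm}

\noindent{\bf The non-crossing rule.} We need a version of the rule of von Neumann and Wigner~\cite{vNW} in which only one block of the matrix is varied.

\begin{lem}\label{lem:nc}
Let $H(\tau)$, $\tau\in[0,1]$, be a smooth family of Hermitian block tridiagonal matrices on $\cX_0\oplus\dots\oplus\cX_\ell$ whose blocks $\cX_j\to\cX_{j+1}$ are invertible. For Lebesgue a.e.\ Hermitian $K$ on $\cX_\ell$, the spectrum of $H(\tau)+K$ is simple for all $\tau\in(0,1)$.
\end{lem}
\begin{proof}
The Hermitian matrices with kernel of dimension $k$ form a submanifold $\Sigma_k$ of codimension $k^2$. Its tangent space consists of the matrices whose compression to the kernel vanishes. A solution of $(H(\tau)+K-E)\psi=0$ with zero component in $\cX_\ell$ vanishes, as one sees by reading the equation from the last row upwards. Hence variations of $K$ produce every Hermitian form on the kernel, and $(\tau,E,K)\mapsto H(\tau)+K-E$ is transversal to $\Sigma_k$. By the parametric transversality theorem, for a.e.\ $K$ the same is true of its restriction to $(\tau,E)\in(0,1)\times\rr$. For $k\ge2$ we have $k^2>2$, so this restriction misses $\Sigma_k$.
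\end{proof}

\section{Adiabatic theorems and thermalization in quantum statistical mechanics}\label{sec:qsm}

{\bf Slow driving.} A finite system without level crossings keeps the populations of its ordered levels. The resulting state is in general not a Gibbs state. It underlies the minimal work principle~\cite{AN}, and is studied for many-body systems in~\cite{IAL,IBC}. The time needed to resolve the individual levels diverges with the volume, so this gives no direct information on infinite systems. For those, there is an isothermal theorem for local driving, conditional on return to equilibrium~\cite{AF}, and an adiabatic theorem for gapped ground states~\cite{BDF}. Results for extensive driving at low temperature are given in~\cite{GLMP,HLW}. We are not aware of an earlier proof that an infinite system with finite range, translation invariant interactions follows a nontrivial isentrope at fixed positive initial temperature.

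\medskip
\noindent{\bf Approach to equilibrium.} The structural theory of~\cite{JPT1} is continued in~\cite{JPS}, where thermalization is reduced to model-dependent questions about large times and constants of motion. Among the rigorous results on particular systems are thermalization of the density in a free fermion chain~\cite{ST}, subsystem thermalization from basis configurations in a nearest-neighbor chain~\cite{Sub}, and relaxation to infinite temperature under Gaussian cellular automata~\cite{GG}. For finite systems with non-degenerate gaps, thermalization of typical states at high temperature is proved in~\cite{PC}. The regularity property used in~\cite{JPT1,JPT2} is now known to fail for some interactions~\cite{We}. We do not use it.

\medskip
\noindent{\bf Borrowed ideas.} Obtaining an ergodic system as a rapidly convergent limit of solvable ones is the method of Anosov and Katok~\cite{AK}. That thermal excitations can act as barriers in a translation invariant system is a theme of~\cite{DH}. The device of Section~\ref{sec:coll} is a variant of Feynman's clock~\cite{Fe}, used as a perturbative gadget in the spirit of~\cite{KKR}. The use of a random eigenbasis goes back to von Neumann; see~\cite{GLMTZ}.

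\section{Nearest-neighbor chains}\label{sec:main}

\subsection{Setup}

The Hilbert space $\cH$ of a site has an orthonormal basis $(|j\rangle)_{j\in\nn}$, whose labels we call \emph{levels}. The on-site Hamiltonian is $h|j\rangle=E_j|j\rangle$, with $0\le E_1\le E_2\le\cdots$.

\begin{quote}
{\bf Assumption (H)} $\tr\e^{-\beta h}<\infty$ for all $\beta>0$, and there is $c>0$ such that the number of levels with $E_j\in[E,E+c]$ tends to infinity as $E\to\infty$.
\end{quote}

A harmonic oscillator with two or more degrees of freedom satisfies (H). If two of its frequencies are incommensurate, any $c>0$ will do.

For $F\subset\nn$, let $\cH_F$ be the closed span of the levels in $F$, and $P_F$ the projection onto it. A \emph{coupling} is a bounded self-adjoint operator $V$ on $\cH\otimes\cH$. The Banach space of compact couplings is denoted by $\cK$. We say that $V$ is \emph{supported in} $F$ if $V=P_F^{\otimes2}VP_F^{\otimes2}$, and that $F$ is \emph{closed} for $V$ if $P_F^{\otimes2}$ commutes with $V$. The Hamiltonian of $\ell$ consecutive sites is
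\[
H_\ell(V)=\sum_{x=1}^{\ell}h_x+\sum_{x=1}^{\ell-1}V_{x,x+1}.
\]

Let $\fA$ be the $C^*$-algebra generated by the bounded operators on the finite intervals of $\zz$. For a norm-continuous time-dependent coupling, the finite-volume Heisenberg evolutions $\alpha^t_{[-L,L]}(A)$ of a local observable converge in norm to a limit $\alpha^t(A)$. More precisely~\cite{NS,NSY}, if $A$ is supported in $[-b,b]$, the coupling is bounded by $M$ and $|t|\le T$, then
\begin{equation}\label{eq:LR}
\|\alpha^t(A)-\alpha^t_{[-L,L]}(A)\|\le\delta_L(b,M,T)\|A\|,\qquad\lim_{L\to\infty}\delta_L(b,M,T)=0,
\end{equation}
with $\delta_L$ independent of the on-site Hamiltonian. We write $\alpha_V^t$ for the dynamics of a static coupling. For a path $(V_\tau)_{\tau\in[0,1]}$, we write $\alpha_T^{0\to\tau}$ for the evolution from time $0$ to time $\tau T$ under the coupling $V_{t/T}$.

Let $\cSI$ be the set of translation invariant states $\omega$ on $\fA$ whose restrictions $\omega_\ell$ to $[1,\ell]$ are density matrices and which satisfy $\omega(h)<\infty$. Their specific energy and entropy are
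\[
e_V(\omega)=\omega(h_1+V_{1,2}),\qquad s(\omega)=\lim_{\ell\to\infty}\frac{S(\omega_\ell)}{\ell}=\inf_\ell\frac{S(\omega_\ell)}{\ell}.
\]
Both are affine. We set $e_{\min}(V)=\inf_{\cSI}e_V$. A state is \emph{ergodic} if it is extremal among the translation invariant states. In an ergodic state the variance of spatial averages tends to zero, and every translation invariant positive functional dominated by a multiple of the state is proportional to it~\cite[Section~4.3]{BR}. For a density matrix $\rho$ on $\cH^{\otimes\ell}$ and $b\le\ell$, let $\cM_b(\rho)$ be the average of its $\ell-b+1$ marginals on intervals of length $b$.

The equilibrium theory is as one expects from the case of spins~\cite{Ar}. We say that finite sets $C_k$ \emph{exhaust} $\nn$ if every level belongs to all but finitely many of them.

\begin{prop}\label{prop:eq}
Let $V$ be a coupling and $\beta>0$, and set $p(\beta)=\lim_\ell\ell^{-1}\log\tr\e^{-\beta H_\ell(V)}$.
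\begin{enumerate}[(1)]
\item The maximum of $s-\beta e_V$ on $\cSI$ equals $p(\beta)$. It is attained at a unique state $\nu_{\beta,V}$, which is ergodic.
\item Let $\rho_k$ be density matrices of finite energy on $\cH^{\otimes\ell_k}$, with $\ell_k\to\infty$. If
\[
\liminf_{k\to\infty}\frac1{\ell_k}\bigl(S(\rho_k)-\beta\tr\rho_kH_{\ell_k}(V)\bigr)\ge p(\beta),
\]
then $\cM_b(\rho_k)\to(\nu_{\beta,V})_b$ in trace norm for every $b$.
\item The functions $e(\beta)=e_V(\nu_{\beta,V})$ and $s(\beta)=s(\nu_{\beta,V})$ are continuous and non-increasing, and $p'=-e$. Both tend to infinity as $\beta\to0$, and $e(\beta)\to e_{\min}(V)$ as $\beta\to\infty$. Two of the states $\nu_{\beta,V}$ coincide if they have the same specific energy or the same specific entropy.
\item Let $C_k$ be finite sets, closed for $V$, that exhaust $\nn$, and let $\ell_k\to\infty$. Let $Z_k$ and $\gamma_k$ be the partition function and the Gibbs state of the restriction of $H_{\ell_k}(V)$ to $\cH_{C_k}^{\otimes\ell_k}$. Then
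\[
\frac{\log Z_k}{\ell_k}\to p(\beta),\qquad\tr\gamma_k\Bigl|\frac{H_{\ell_k}(V)}{\ell_k}-e(\beta)\Bigr|\to0,\qquad\frac{S(\gamma_k)}{\ell_k}\to s(\beta).
\]
\end{enumerate}
\end{prop}

The proof, which uses only the first half of (H), is in Section~\ref{sec:pfeq}. We call $\nu_{\beta,V}$ the \emph{equilibrium state}. Adding a bounded operator $v$ to $h$, or adding $v\otimes\one$ to $V$, leads to the same dynamics and the same equilibrium states.

\subsection{Main results}

Since $h$ is fixed, we keep the temperature as a separate parameter instead of absorbing it into the interaction.

\begin{thm}\label{thm:ad}
Assume {\rm(H)} and let $V^\circ\in C^\infty([0,1],\cK)$. Every neighborhood of $V^\circ$ in $C^\infty([0,1],\cK)$ contains a path $V$ with the following property. For all $\tau\in[0,1]$ and all $\beta_0,\beta>0$ such that
\[
s(\nu_{\beta,V_\tau})=s(\nu_{\beta_0,V_0}),
\]
one has
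\[
\lim_{T\to\infty}\nu_{\beta_0,V_0}\circ\alpha_T^{0\to\tau}(A)=\nu_{\beta,V_\tau}(A),\qquad A\in\fA.
\]
If all the $V^\circ_\tau$ are supported in a finite set $F$, then $V$ can be chosen so that $V_0=V_0^\circ$, $V_1=V_1^\circ$, and $V_\tau=V_\tau^\circ$ on $\cH_F\otimes\cH_F$ for all $\tau$.
\end{thm}

Along these paths, then, the condition of constant entropy found in~\cite{JPT2} is sufficient for the path adiabatic theorem. By Proposition~\ref{prop:eq}(3), a suitable $\beta$ exists as soon as the initial entropy exceeds the zero temperature entropy of $V_\tau$.

No assumption of non-integrability is made on $V^\circ$. If $V^\circ$ is diagonal in the basis of levels, the unperturbed evolution does not move the initial state at all. The theorem says that an arbitrarily small change of the nearest-neighbor coupling, independent of $T$ and of the temperature, restores thermodynamic behavior.

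The thermodynamic input of the proof is that a long finite chain which keeps the populations of its ordered levels stays on its isentrope.

\begin{prop}\label{prop:order}
Let $V,V'$ be couplings, let $C_k$ be finite sets, closed for both, that exhaust $\nn$, and let $\ell_k\to\infty$. Denote by $\epsilon_i$ and $\epsilon_i'$ the eigenvalues of $H_{\ell_k}(V)$ and $H_{\ell_k}(V')$ on $\cH_{C_k}^{\otimes\ell_k}$, and by $q_i$ the probabilities proportional to $\e^{-\beta_0\epsilon_i}$. If $s(\nu_{\beta,V'})=s(\nu_{\beta_0,V})$, then
\[
\limsup_{k\to\infty}\frac1{\ell_k}\sum_iq_i\epsilon_i'\le e_{V'}(\nu_{\beta,V'}).
\]
\end{prop}
\begin{proof}
Write $\ell=\ell_k$ and $s_0=s(\nu_{\beta_0,V})$. Take $\beta'$ such that $\nu_{\beta',V'}$ has entropy $s'>s_0$, let $e'$ be its energy, and let $0<\delta<(s'-s_0)/3$. By Proposition~\ref{prop:eq}(4), for large $k$ at least half of the Gibbs weight at $\beta'$ is carried by eigenvalues $\epsilon_i'\le\ell(e'+\delta)$, each of weight at most $\e^{-\ell(s'-\delta)}$. Hence
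\[
\epsilon_i'\le\ell(e'+\delta)\qquad\text{for all }i\le\e^{\ell(s_0+\delta)}.
\]
Larger indices have $q_i\le1/i<\e^{-\ell(s_0+\delta)}$. By Proposition~\ref{prop:eq}(4) for $V$, they contribute $o(1)$ to $\sum q_i$ and $o(\ell)$ to $\sum q_i\epsilon_i$. Since $|\epsilon_i'-\epsilon_i|\le\ell\|V-V'\|$, they contribute $o(\ell)$ to $\sum q_i\epsilon_i'$. The upper limit is therefore at most $e'$. Now let $\beta'$ increase to the smallest inverse temperature at which the entropy of $V'$ equals $s_0$, and use Proposition~\ref{prop:eq}(3).
\end{proof}

The path $V$ is constructed in Section~\ref{sec:pfad}.

\subsection{Approach to equilibrium}

\begin{thm}\label{thm:ate}
Assume {\rm(H)}. Let $V^\circ$ be a coupling supported in a finite set $F$, and let $\varepsilon>0$. There is a coupling $V$ with
\[
\|V\|\le\|V^\circ\|+c+\varepsilon,\qquad\|(V-V^\circ)P_F^{\otimes2}\|\le\varepsilon,
\]
that has the following property. Let $\omega\in\cSI$ be ergodic, with $\omega(h^\kappa)<\infty$ for some $\kappa>2$ and $e_V(\omega)>e_{\min}(V)$. Let $\nu$ be the equilibrium state of $V$ with $e_V(\nu)=e_V(\omega)$. Then
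\[
\lim_{T\to\infty}\frac1T\int_0^T\bigl|\omega\circ\alpha_V^t(A)-\nu(A)\bigr|\,\dd t=0,\qquad A\in\fA.
\]
\end{thm}

In particular $\nu$ is the only limit point of the time averages of $\omega$, whereas~\cite[Section~4.3]{JPT2} asks only that some limit point be an equilibrium state. The initial state need not be a Gibbs state, and may be pure. Taking $V^\circ=0$, we see that a chain of oscillators with incommensurate internal frequencies is thermalized by nearest-neighbor couplings of arbitrarily small norm. The proof is given in Section~\ref{sec:pfate}.

By Proposition~\ref{prop:eq}(1), $s(\nu)>s(\omega)$ unless $\omega=\nu$. The two theorems thus exhibit both kinds of process contrasted in~\cite[Section~4.3]{JPT2}: relaxation raises the specific entropy strictly, and slow driving preserves it.

We obtain no rate of convergence. Nor do we claim that all stationary states are thermal. The coupling of Theorem~\ref{thm:ate} has invariant sectors of finite dimension per site, which the moment condition excludes.

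\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:eq}}\label{sec:pfeq}

Write $H_\ell=H_\ell(V)$ and $Z_\ell=\tr\e^{-\beta H_\ell}$. Since $|\log Z_{\ell+m}-\log Z_\ell-\log Z_m|\le\beta\|V\|$, the limit $p(\beta)$ exists and
\begin{equation}\label{eq:Z}
|\log Z_\ell-\ell p(\beta)|\le\beta\|V\|.
\end{equation}
The inequality $S(\rho)-\beta\tr\rho H_\ell\le\log Z_\ell$ gives $s-\beta e_V\le p(\beta)$ on $\cSI$. Because $\tr\e^{-\beta h}<\infty$ for all $\beta$, the density matrices on $\cH^{\otimes b}$ with energy at most a given constant form a trace-norm compact set on which $S$ is continuous~\cite{Wi}. So the sublevel sets of $e_V$ in $\cSI$ are compact for local trace-norm convergence, and on them $s$ and $-e_V$ are upper semicontinuous.

\medskip\noindent(1) and (2). Let $\rho_k$ be as in (2). The Gibbs inequality at $\beta/2$ shows that $\tr\rho_kH_{\ell_k}=O(\ell_k)$. Along a subsequence, therefore, $\cM_b(\rho_k)\to\nu_b$ for all $b$, where $\nu\in\cSI$ and $e_V(\nu)\le\liminf\tr\rho_kH_{\ell_k}/\ell_k$.

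For each of the $b$ possible offsets, cut $[1,\ell_k]$ into blocks of length $b$ and at most $2b$ remaining sites. For every $\delta>0$ the entropy of a site is at most $\delta\tr\rho_kh_x+\log\tr\e^{-\delta h}$, so the remaining sites carry entropy $o(\ell_k)$. Subadditivity, averaging over the offset and concavity give
\[
S(\rho_k)\le\frac{\ell_k}{b}S(\cM_b(\rho_k))+o(\ell_k).
\]
Thus $\limsup S(\rho_k)/\ell_k\le s(\nu)$, and $s(\nu)-\beta e_V(\nu)=p(\beta)$. Taking finite-volume Gibbs states for the $\rho_k$ shows that the value $p(\beta)$ is attained. Part (2) will follow from uniqueness.

The maximizers form a compact face of the set of translation invariant states, so its extreme points are ergodic. Suppose that there are two of them, $\nu\ne\nu'$. We use Landau's domain wall argument. Fix $N$, set $\sigma_j=\nu_{j\ell}\otimes\nu'_{(N-j)\ell}$ for $j=1,\dots,N$, and let $\bar\sigma$ be their average. Since $S(\nu_m)\ge ms(\nu)$, and likewise for $\nu'$,
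\[
S(\sigma_j)-\beta\tr\sigma_jH_{N\ell}\ge N\ell p(\beta)-3\beta\|V\|.
\]
The Gibbs inequality for $\bar\sigma$ and~\eqref{eq:Z} yield $S(\bar\sigma)-N^{-1}\sum_jS(\sigma_j)\le4\beta\|V\|$. Now measure, in each of the $N$ blocks, the spatial average of a local observable that separates $\nu$ from $\nu'$. As $\ell\to\infty$ this identifies $j$ with probability tending to one. Holevo's bound then gives $\log N\le4\beta\|V\|$, which is false for large $N$.

\medskip\noindent(3) The function $p$ is convex and $-e(\beta)$ is a subgradient, so $e$ is non-increasing and locally bounded. If $\beta_k\to\beta$, the states $\nu_{\beta_k,V}$ form a maximizing sequence at $\beta$ and hence converge to $\nu_{\beta,V}$. The upper semicontinuous functions $s$ and $-\beta e_V$ have a sum that converges to its value at the limit, so each of them does. Thus $e$ and $s$ are continuous and $p'=-e$. The variational principle gives
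\[
\beta\bigl(e(\beta)-e(\beta')\bigr)\le s(\beta)-s(\beta')\le\beta'\bigl(e(\beta)-e(\beta')\bigr).
\]
This shows that $s$ is non-increasing, and that equal energies are equivalent to equal entropies. In that case the states agree by uniqueness. As $\beta\to0$ we have $s(\beta)\ge\log\tr\e^{-\beta h}-2\beta\|V\|\to\infty$, and $e(\beta)\ge s(\beta)-p(1)$. For $\beta\ge1$ and $\omega\in\cSI$ we have $e(\beta)\le e_V(\omega)+s(1)/\beta$.

\medskip\noindent(4) The bound~\eqref{eq:Z} holds with the same constant for the chain restricted to any closed set. For fixed $\ell$, the restricted partition functions converge to $Z_\ell$. Hence $\ell_k^{-1}\log Z_k\to p(\beta)$ for every $\beta$. With $Y=H_{\ell_k}-\ell_ke(\beta)$ and small $t>0$, Jensen's inequality gives
\[
t\tr\gamma_k|Y|\le\log\tr\gamma_k(\e^{tY}+\e^{-tY}).
\]
Divided by $\ell_k$, the right-hand side converges to $\max_\pm\bigl(p(\beta\pm t)-p(\beta)\pm te(\beta)\bigr)$, which is $o(t)$. This proves the second limit. The third follows from the first two.\qed

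\subsection{Collectors}\label{sec:coll}

Both constructions use the following device. Let $W$ and $C$ be disjoint finite sets of levels, let $m\ge1$, and set $\cD_j=\cH_C^{\otimes j}$. A \emph{collector} for $(W,C,m)$ consists of distinct levels $b_0,\dots,b_{m-1}$ and sets of levels $G_1,\dots,G_m$, all disjoint from each other and from $W\cup C$, together with unitaries
\[
\lambda_j:\cH_W\otimes\cD_j\to\cH_{G_j}.
\]
We call these new levels \emph{auxiliary}. Set $G_0=W$ and $\lambda_0=\one$. Define a partial isometry $\Theta$ on $\cH\otimes\cH$ by
\[
\Theta(\lambda_j\xi\otimes\zeta)=|b_j\rangle\otimes\lambda_{j+1}(\xi\otimes\zeta),\qquad0\le j<m,\quad\xi\in\cH_W\otimes\cD_j,\quad\zeta\in\cH_C,
\]
and $\Theta=0$ on the orthogonal complement of these vectors. In words, the collector moves one step to the right, absorbs the state it finds there, and leaves the marker $b_j$ behind.

For $1\le\ell\le m$, the \emph{cell space} on the sites $0,\dots,\ell$ is
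\begin{equation}\label{eq:cellspace}
\cX=\bigoplus_{j=0}^\ell\cX_j,\qquad\cX_j=|b_0\rangle\otimes\dots\otimes|b_{j-1}\rangle\otimes\cH_{G_j}\otimes\cD_{\ell-j}.
\end{equation}
The maps $\lambda_j$ identify $\cX$ with $\cc^{\ell+1}\otimes\cH_W\otimes\cD_\ell$. The operator $\sum_{x=0}^{\ell-1}(\Theta+\Theta^*)_{x,x+1}$ leaves $\cX$ invariant, and acts on it as the adjacency matrix of the path $0,\dots,\ell$ in the first factor. Finally, the projection $\Pi=P_{W\cup\{b_0\}}$ satisfies
\begin{equation}\label{eq:Pi}
[\Pi\otimes\one,\Theta]=0,\qquad(\one\otimes\Pi)\Theta=\Theta(\one\otimes\Pi)=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ad}}\label{sec:pfad}

The truncations of a smooth path of compact operators converge to it in $C^\infty$. We may therefore assume that $V^\circ$ is supported in $F_0=\{1,\dots,q\}$. Fix $a\in\nn$ and $\varepsilon\in(0,1]$, and set $M=\sup_\tau\|V_\tau^\circ\|+1$. We shall construct $V$ with $\|V-V^\circ\|_{C^a}\le\varepsilon$ and with the same endpoints as $V^\circ$.

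\medskip\noindent{\bf Step 1: the initial state.} Let $\nu=\nu_{\beta_0,V_0^\circ}$ and $z(F)=\sum_{j\in F}\e^{-\beta_0E_j}$. Call a site \emph{excited} if its level is not in $F_0$. The coupling $V_0^\circ$ vanishes on both bonds of an excited site. The finite-volume Gibbs states consequently have the following properties.
\begin{enumerate}[(a)]
\item They commute with the on-site projections onto the levels outside $F_0$. The positions and levels of the excited sites are thus ordinary random variables.
\item Given these positions, the levels are independent, with law $z(\cdot)/z(F_0^c)$.
\item Given the positions of the other excited sites, a site is excited with probability at least $z(F_0^c)/(z(F_0^c)+q\e^{2\beta_0M})$.
\item Condition on $x<y$ being excited, on the sites between them having levels in a finite set $F\supset F_0$, and on any event concerning the excited sites outside $(x,y)$. Then the state on $(x,y)$ is the Gibbs state of $H_\ell(V_0^\circ)$ on $\cH_F^{\otimes\ell}$, where $\ell=y-x-1$.
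\end{enumerate}
For (c), note that removing two bonds changes a partition function by a factor of at most $\e^{2\beta_0M}$. These properties are linear identities and inequalities between local expectations. By Proposition~\ref{prop:eq}(2) they hold for $\nu$.

\medskip\noindent{\bf Step 2: the path.} We define finite sets $F_n$, paths $V^{(n)}$ supported in $F_n$, and times $T_n$, starting from $V^{(0)}=V^\circ$ and $T_0=1$. Suppose that step $n-1$ is complete.

Let $w_n=\min F_{n-1}^c$. By (b) and (c) we can choose $m_n$ so that, for all $\beta_0\in[1/n,n]$,
\begin{equation}\label{eq:mn}
\nu\bigl(P_{F_{n-1}}^{\otimes\lfloor m_n/2\rfloor}\bigr)\le2^{-n}.
\end{equation}
Choose a collector for $(\{w_n\},F_{n-1},m_n)$. Let $B_n$ be its set of auxiliary levels, and set $F_n=F_{n-1}\cup\{w_n\}\cup B_n$. We take the energies of the levels in $B_n$ so large and so sparse that:
\begin{itemize}
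\item they differ by more than $c$ from each other and from those of all earlier auxiliary levels;
\item they exceed $E_{w_n}+m_n(\max_{j\in F_{n-1}}E_j+2M)$;
\item $z(B_n)\le z(\{w_n\})/n$ for all $\beta_0\ge1/n$.
\end{itemize}
Set
\[
V^{(n)}_\tau=V^{(n-1)}_\tau+\chi(\tau)X,\qquad X=g(\Theta+\Theta^*)+\sum_{j=1}^{m_n}|b_{j-1}\rangle\langle b_{j-1}|\otimes K_j.
\]
Here $g>0$ and $K_j$ is Hermitian on $\cH_{G_j}$. The smooth function $\chi$ vanishes at $0$ and $1$, equals $1$ on $[\delta,1-\delta]$, and is monotone on the two remaining intervals. For $\ell\le m_n$, the Hamiltonian of $V_\tau^{(n)}$ on the sites $0,\dots,\ell$ leaves the cell space~\eqref{eq:cellspace} invariant. Its restriction $\hat H_\ell(\tau)$ is block tridiagonal, and $\hat H_\ell(0)$ does not depend on $\delta$ or $X$.

We choose first $\delta$ and $\chi$, then $g$, and then the $K_j$, so that the following hold for all $\ell\le m_n$.
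\begin{enumerate}[(i)]
\item On each of $[0,\delta]$ and $[1-\delta,1]$, the total variation of $\hat H_\ell$ is less than $1/4$, and less than a third of the smallest distance between distinct eigenvalues of $\hat H_\ell(0)$.
\item The spectrum of $\hat H_\ell(\tau)$ is simple for $\tau\in[\delta,1-\delta]$.
\item $\|\chi X\|_{C^{a+n}}\le2^{-n}\varepsilon_n$.
\end{enumerate}
Condition (ii) holds for a.e.\ $(K_j)$, by Lemma~\ref{lem:nc} and Fubini's theorem. In (iii), $\varepsilon_0=\varepsilon$, and $\varepsilon_n\le\varepsilon_{n-1}$ is so small that, for $T\le T_{n-1}$, two paths bounded by $M$ and at uniform distance at most $\varepsilon_n$ evolve any $A$ supported in $[-n,n]$ into operators at distance at most $\|A\|/n$. Such an $\varepsilon_n$ exists by~\eqref{eq:LR} and Duhamel's formula.

Let $\epsilon_i(\tau)$ be the eigenvalues of $H_\ell(V^{(n-1)}_\tau)$ on $\cD_\ell$, and let $\gamma$ be its Gibbs state at $\tau=0$, with eigenvalues $q_i\propto\e^{-\beta_0\epsilon_i(0)}$. Let $\hat\rho_T(\tau)$ be the evolution of $|w_n\rangle\langle w_n|\otimes\gamma$ under $T\hat H_\ell$. We claim that there is $T_n\ge T_{n-1}+1$ such that
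\begin{equation}\label{eq:cellad}
\tr\hat\rho_T(\tau)\hat H_\ell(\tau)\le E_{w_n}+\sum_iq_i\epsilon_i(\tau)+1
\end{equation}
for all $T\ge T_n$, $\ell\le m_n$, $\tau\in[0,1]$ and $\beta_0>0$.

Indeed, $\hat H_\ell(0)$ is block diagonal, and its eigenvalues on $\cX_0$ lie strictly below all the others. The initial state is thus a convex combination of normalized spectral projections of $\hat H_\ell(0)$, in which the $i$-th eigenvalue has weight $q_i$. By (i) and (ii), the group of eigenvalues issuing from each of these projections stays separated from the rest on $[0,1-\delta]$. By Theorem~\ref{thm:kato}, the left-hand side of~\eqref{eq:cellad} converges on this interval, uniformly in $\tau$ and $\beta_0$, to $\sum_iq_i\hat\epsilon_i(\tau)$, where the $\hat\epsilon_i$ are the eigenvalues of $\hat H_\ell$. On $[1-\delta,1]$, both the energy and the $\hat\epsilon_i$ change by less than $1/4$. Finally $\hat\epsilon_i\le E_{w_n}+\epsilon_i$, by the min-max principle applied to $\cX_0$. This proves the claim and completes step $n$.

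By (iii), $V=\lim_nV^{(n)}$ exists in $C^\infty([0,1],\cK)$ and lies in the prescribed neighborhood. The sets $F_n$ exhaust $\nn$. All terms added after step $n$ annihilate $\cH_{F_n}^{\otimes2}$, so $F_n$ is closed for $V_\tau$, and $V_\tau=V_\tau^{(n)}$ on $\cH_{F_n}^{\otimes2}$. This gives the last assertion of the theorem.

\medskip\noindent{\bf Step 3: cells.} The \emph{rank} of a level is the least $r$ such that it belongs to $F_r$. The rank of a site is that of its level. For $1\le r\le n$, call $[x,y)$ an \emph{$n$-cell} of rank $r$ and length $\ell=y-x-1$ if:
\begin{itemize}
\item $x$ has level $w_r$, the sites of $(x,y)$ have rank less than $r$, and $1\le\ell\le m_r$;
\item $y$ has level $w_r$ or rank greater than $r$;
\item the nearest site $x'<x$ of rank greater than $r$ has rank greater than $n$.
\end{itemize}
Distinct $n$-cells are disjoint, by the last condition. We call $(x,y)$ the interior of the cell.

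Under $V^{(n)}$, an $n$-cell of rank $r$ evolves on its own, with the Hamiltonian $\hat H_\ell$ of step $r$. To see this, note that every nonzero matrix element of $V^{(n)}$ on a bond has the following properties. The rank of the left site is at most $n$ and does not change. The rank of the right site, before and after, is at most that of the left site. When the two ranks are equal and positive, the right site has its level in one of the sets $G_j$, $j\ge1$.

Let $b_0$ be the first marker of the $r$-th collector. Consider the configurations in which $x'$ has rank greater than $n$, all sites of $(x',y)$ have rank at most $r$, the level of $x$ is $w_r$ or $b_0$, and $y$ has one of these two levels or rank greater than $r$. By the above properties and~\eqref{eq:Pi}, their span is invariant, and the bonds $(x-1,x)$ and $(y-1,y)$ vanish on it. So do the terms of the steps after $r$ inside the cell. This proves the assertion.

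\medskip\noindent{\bf Step 4: most sites lie in large cells of rank less than $n$.} Fix $\beta_0$. First,
\begin{equation}\label{eq:theta}
\theta_n:=\frac{z(F_n\setminus F_{n-1})}{z(F_{n-1}^c)}\longrightarrow0.
\end{equation}
Indeed, the numerator is eventually at most $2z(\{w_n\})$. The levels with energy in $[E_{w_n}+c,E_{w_n}+2c]$ all lie outside $F_{n-1}$, except for at most one auxiliary level. Each has weight at least $\e^{-2\beta_0c}z(\{w_n\})$, and by (H) their number tends to infinity.

Fix $L\ge1$ and an integer $r_0\ge\max(\beta_0,1/\beta_0)$, and let $n>r_0$. Starting at the origin, move left until the first site of rank greater than $n$. Let $r$ be the largest rank seen before that site (zero if there is none), and let $x$ be the first site at which it was seen. Let $y$ be the first site to the right of the origin with rank at least $r$. Then $[x,y)$ is an $n$-cell with $r_0\le r<n$, whose interior contains $[-L,L]$, unless one of the following occurs.
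\begin{itemize}
\item $r<r_0$. By (b), this has probability $z(F_n^c)/z(F_{r_0-1}^c)$.
\item $r=n$. By (b), this has probability $\theta_n$.
\item $r\ge r_0$, and $x$ or $y$ has its level in $B_r$. Conditioning on all ranks, we see that this has probability at most $2/r_0$.
\item $r\ge r_0$ and $y-x-1>m_r$. By~\eqref{eq:mn}, this has probability at most $\sum_{r\ge r_0}2^{1-r}$.
\item Some site of $[-L,L]$ has rank at least $r_0$. This has probability at most $(2L+1)z(F_{r_0-1}^c)/z(F_0^c)$.
\end{itemize}
Let $n\to\infty$, then $r_0\to\infty$, then $L\to\infty$. We find that, with probability tending to one, the origin lies in the interior of an $n$-cell of rank less than $n$. Moreover, the rank and the length of this cell tend to infinity in probability.

\medskip\noindent{\bf Step 5: conclusion.} Fix $\tau$ and $\beta$ as in the theorem, and let $A$ be supported in $[1,b]$. Given $T$, choose $n$ with $T_{n-1}\le T\le T_n$. By (iii), replacing $V$ by $V^{(n)}$ changes $\alpha_T^{0\to\tau}(A)$ by $o(1)$ as $T\to\infty$.

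Let $\pi^n_{r,\ell}$ be the probability that the origin lies in the interior of an $n$-cell of rank $r$ and length $\ell$. Let $\rho_{r,\ell,T}$ be the marginal on the sites $1,\dots,\ell$ of the state $\hat\rho_T(\tau)$ of step $r$. Properties (a) and (d), Steps 3 and 4, and translation invariance give
\begin{equation}\label{eq:sumad}
\nu\circ\alpha_T^{0\to\tau}(A)=\sum_{r<n}\ \sum_{b\le\ell\le m_r}\pi^n_{r,\ell}\,\tr\bigl(\cM_b(\rho_{r,\ell,T})A\bigr)+o(1).
\end{equation}
Every term has $T\ge T_r$, so~\eqref{eq:cellad} applies. The site we traced out takes only the levels $w_r$ and $b_0$, both of energy at least $E_{w_r}$. Hence
\[
S(\rho_{r,\ell,T})\ge S(\gamma)-\log2,\qquad\tr\rho_{r,\ell,T}H_\ell(V_\tau)\le\sum_iq_i\epsilon_i(\tau)+1+M.
\]
By Propositions~\ref{prop:eq}(4) and~\ref{prop:order}, the hypothesis of Proposition~\ref{prop:eq}(2) holds for $(\beta,V_\tau)$ along any sequence with $r,\ell\to\infty$ and $T\ge T_r$. Thus $\cM_b(\rho_{r,\ell,T})\to(\nu_{\beta,V_\tau})_b$ as $r,\ell\to\infty$, uniformly in $T\ge T_r$. By Step 4, the right-hand side of~\eqref{eq:sumad} tends to $\nu_{\beta,V_\tau}(A)$. Translation invariance and density extend this to all $A\in\fA$.\qed

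\subsection{Proof of Theorem~\ref{thm:ate}}\label{sec:pfate}

We need two elementary lemmas. For a Hermitian matrix $H$ and one of its eigenvalues $u$, set $\sigma(H,u)=\max\{S(\rho):\tr\rho H=u\}$.

\begin{lem}\label{lem:deg}
If $H$ has rational eigenvalues, there is $\Gamma(H,u)\ge0$ such that, for all $k\ge0$, the eigenvalue $ku$ of $k$ non-interacting copies of $H$ has multiplicity at least $\exp\bigl(k(\sigma(H,u)-1)-\Gamma(H,u)\bigr)$.
\end{lem}
\begin{proof}
The maximum $\sigma$ is attained at a probability distribution on an eigenbasis. The distributions with mean $u$ form a rational polytope, so one of them is rational and has entropy greater than $\sigma-1/2$. By Stirling's formula, for some $k_0\ge1$ at least $\e^{k_0(\sigma-1)}$ sequences of length $k_0$ have this empirical distribution. Concatenate such sequences, and fill the remaining places with an eigenvector of eigenvalue $u$.
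\end{proof}

\begin{lem}\label{lem:basis}
For every $n$ there is $d_n$ with the following property. If $\ell\ge n$, every subspace $\cE\subset\cH^{\otimes\ell}$ with $d_n\le\dim\cE<\infty$ has an orthonormal basis such that, for each basis vector $\psi$ and each $b\le n$, the matrices $\cM_b(|\psi\rangle\langle\psi|)$ and $\cM_b(\one_\cE/\dim\cE)$ differ by at most $1/n$ in all entries that involve only levels $j\le n$.
\end{lem}
\begin{proof}
Each entry is the expectation of an operator of norm at most one, and the number of entries depends only on $n$. Take a Haar random basis. By L\'evy's concentration inequality, a given vector fails for a given entry with probability at most $4\exp(-c_0\dim\cE/n^2)$, with $c_0>0$ universal. Now take a union bound.
\end{proof}

We shall construct an on-site Hamiltonian $\tilde h$, a coupling $\tilde V$ and a unitary $R$ on $\cH$. The system of the theorem will be $(\tilde h,\tilde V)$ conjugated by $R$ at every site. Fix a small $\varepsilon'\in(0,1]$.

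\medskip\noindent{\bf Step 1: the construction.} Start from $F_0=F$, which we may take nonempty, $h^{(0)}=h$, $V^{(0)}=V^\circ$, $R_0=\one$ and $m_0=T_0=1$. After step $n$, the coupling $V^{(n)}$ will be supported in a finite set $F_n$. The operator $h^{(n)}-h$ will be diagonal and of norm at most $c$. Both $h^{(n)}-h$ and $R_n-\one$ will vanish on the levels outside $F_n$. We write $\alpha_n^t$ for the dynamics of $(h^{(n)},V^{(n)})$. Step $n$ has four parts.

\smallskip\noindent\emph{Walls.} Choose an integer $\ell_n\ge n(m_{n-1}+1+\log d_n+\Gamma_{n-1})$, where $\Gamma_{n-1}$ is zero for odd $n$ and is defined below for even $n$. For $N_n\ge n\ell_n$, set
\[
\eta_n=\frac{2^{-n}\varepsilon'}{N_n+c},\qquad m_n=\lceil n\eta_n^{-2}\rceil.
\]
Take $N_n$ so large that it exceeds all energies in $F_{n-1}$, that $m_n\le N_n^{2+1/n}$, and that there are distinct levels $w(j)$, $j\in F_{n-1}$, with energies in $[N_n,N_n+c]$. Let $W_n$ be the set of these levels. Let $r_n$ be the rotation by the angle $\eta_n$ in each of the planes spanned by $|j\rangle$ and $|w(j)\rangle$, and set $R_n=r_nR_{n-1}$. Then
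\begin{equation}\label{eq:rot}
\|r_n-\one\|\le\eta_n\le2^{-n}\varepsilon'/m_{n-1},\qquad\|r_n^*hr_n-h\|\le2^{-n}\varepsilon'.
\end{equation}

\smallskip\noindent\emph{The collector.} Let $C_n\supset F_{n-1}$ be the set of levels outside $W_n$ with $E_j\le nm_n$. Let $H_{n,\ell}$ be the Hamiltonian of $(h^{(n-1)},V^{(n-1)})$ on $\cD_\ell=\cH_{C_n}^{\otimes\ell}$, and let $h_W$ be the restriction of $h$ to $\cH_{W_n}$.

By (H), for a large enough $N'\ge2$ there is a collector for $(W_n,C_n,m_n)$ with the following property. For $j\ge1$, the map $\lambda_j$ sends each vector of an eigenbasis of $h_W+H_{n,j}$, of eigenvalue $\xi$, to a level with energy in $[N'+\xi,N'+\xi+c]$. Lowering these energies by at most $c$, we obtain $h^{(n)}\ge0$ such that
\[
h^{(n)}\lambda_j=\lambda_j(N'+h_W+H_{n,j}),\qquad1\le j\le m_n.
\]
For $1\le j<m_n$, identify $\cH_{G_j}\otimes\cH_{C_n}$ with $\cH_{W_n}\otimes\cD_{j+1}$, and let $Y_j$ act on this space as $V^{(n-1)}$ on the last two factors. Set
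\[
V^{(n)}=V^{(n-1)}+\sum_{j=1}^{m_n-1}Y_j+g(\Theta+\Theta^*)+\sum_{\ell=\ell_n}^{m_n}\lambda_\ell(\one\otimes L_\ell)\lambda_\ell^*\otimes\Pi,
\]
where $g>0$ and $L_\ell$ is a Hermitian operator on $\cD_\ell$ that commutes with $H_{n,\ell}$. The operators $V^{(n-1)},Y_1,Y_2,\dots$ act on orthogonal subspaces. Taking $g$ and the $L_\ell$ small, we therefore have $\|V^{(n)}\|\le\|V^{(n-1)}\|+2^{-n}\varepsilon'$.

By~\eqref{eq:Pi}, each $\Pi_x$ is conserved by $\alpha_n$. On the range of $\Pi_x$, the bond $(x-1,x)$ acts on the site $x-1$ alone. Suppose that the sites $0,\dots,\ell$ are in the cell space, with $\ell_n\le\ell\le m_n$, and that $\Pi_{\ell+1}=1$. Then these sites evolve on their own, with Hamiltonian
\[
\hat H_\ell=\mathsf J\otimes\one+\one\otimes(h_W+H_{n,\ell})+|\ell\rangle\langle\ell|\otimes L_\ell.
\]
Here $|0\rangle,\dots,|\ell\rangle$ is the basis of $\cc^{\ell+1}$, and $\mathsf J$ is a Jacobi matrix with off-diagonal entries $g$, first diagonal entry $0$, and other diagonal entries at least $2$. The terms $Y_j$ and the choice of $h^{(n)}$ are what make the middle term the same in every block.

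For $|a|\le1$, let $f(a)$ and $\phi(a)$ be the lowest eigenvalue and its unit eigenvector for $\mathsf J+a|\ell\rangle\langle\ell|$. Fix $g$ so small that, with a suitable phase, $\|\phi(a)-|0\rangle\|\le1/n$ for all $a$ and $\ell$. An eigenvector of a Jacobi matrix has nonzero last component, so $f'>0$. Given any sufficiently small Hermitian $K_\ell$ commuting with $H_{n,\ell}$, we can therefore take $L_\ell=f^{-1}(f(0)+K_\ell)$. The isometry $J_\ell=\sum_a\phi(a)\otimes1_{\{a\}}(L_\ell)$ from $\cH_{W_n}\otimes\cD_\ell$ into the cell space then satisfies
\begin{equation}\label{eq:dress}
\hat H_\ell J_\ell=J_\ell\bigl(f(0)+h_W+H'_{n,\ell}\bigr),\qquad\|J_\ell-|0\rangle\otimes\one\|\le\frac1n,
\end{equation}
where $H'_{n,\ell}=H_{n,\ell}+K_\ell$.

\smallskip\noindent\emph{The perturbations $K_\ell$.} We require $\|K_\ell\|\le1$ and the following.
\begin{itemize}
\item If $n$ is odd, $H'_{n,\ell}$ has the same eigenspaces as $H_{n,\ell}$, and rational eigenvalues. We then let $\Gamma_n$ be the sum of the constants $\Gamma(H'_{n,\ell},u)$ over all $\ell$ and $u$.
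\item If $n$ is even, $H'_{n,\ell}$ has simple spectrum. In each eigenspace of $H_{n,\ell}$ of dimension at least $d_n$, its eigenvectors form a basis as in Lemma~\ref{lem:basis}.
\end{itemize}
In both cases $K_\ell$ can be arbitrarily small. We choose the $K_\ell$ in order of increasing $\ell$, together with times $t_\ell$, starting from $t_{\ell_n-1}=T_{n-1}+1$. First take $K_\ell$ with
\begin{equation}\label{eq:stag}
t_{\ell-1}\|K_\ell\|\le1/n.
\end{equation}
Then take $t_\ell\ge t_{\ell-1}$ such that, for $T\ge t_\ell$, the average over $[0,T]$ of any density matrix evolving under $H'_{n,\ell}$ is within $1/n$, in trace norm, of its infinite-time average. Set $T_n=t_{m_n}$.

\smallskip\noindent\emph{The set $F_n$.} Choose $\Lambda_n\ge n$ such that $\delta_{\Lambda_n}(n,\|V^\circ\|+1,T_n)\le1/n$ in~\eqref{eq:LR}. Let $F_n$ consist of $C_n$, $W_n$, the auxiliary levels, and all levels with $E_j\le n\Lambda_n$. This completes step $n$.

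\smallskip
The later steps change nothing on $\cH_{F_n}$ or on $\cH_{F_n}^{\otimes2}$. Hence $h^{(n)}-h$ and $V^{(n)}$ converge strongly. Their limits define $\tilde h$ and $\tilde V$, with dynamics $\tilde\alpha^t$. The sets $F_n$ and $C_n$ are closed for $\tilde V$, and $H_{n,\ell}$ is the restriction to $\cD_\ell$ of the Hamiltonian of $(\tilde h,\tilde V)$. By~\eqref{eq:rot}, $R=\lim R_n$ exists in norm, and
\[
\|R-\one\|\le\varepsilon',\qquad\|R^*hR-h\|\le\varepsilon',\qquad m_n\|R-R_n\|\le2^{-n}.
\]
Set
\[
V=(R\otimes R)^*\tilde V(R\otimes R)+(R^*\tilde hR-h)\otimes\one.
\]
For small $\varepsilon'$, this coupling satisfies the two bounds in the theorem.

Let $\omega$ be as in the theorem, and let $\omega'$ be the state obtained from it by applying $R$ at every site. It is ergodic, and $\omega'(h^2)<\infty$. It suffices to prove the conclusion for $\omega'$ and $(\tilde h,\tilde V)$. From now on $\nu$ is the equilibrium state of this system that has the specific energy $e$ of $\omega'$. Let $\beta$ be an inverse temperature of $\nu$, and $s=s(\nu)$. Since $e$ is not minimal, Proposition~\ref{prop:eq}(3) gives $s>0$.

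\medskip\noindent{\bf Step 2: the initial state consists of cells.} For $\ell_n\le\ell\le m_n$, let
\[
Q_{x,\ell}=P_{W_n}\otimes P_{C_n}^{\otimes\ell}\otimes P_{W_n}
\]
act on $[x,x+\ell+1]$. We refer to this event as a cell of step $n$ with interior $[x+1,x+\ell]$. Let $\pi_{n,\ell}=\ell\,\omega'(Q_{0,\ell})$ be the probability that the origin is in the interior of such a cell. We claim that
\begin{equation}\label{eq:pi}
\sum_\ell\pi_{n,\ell}\to1,\qquad\max_\ell\pi_{n,\ell}\to0.
\end{equation}

Call a site with level in $W_n$ a wall, and consider the pattern of walls in $[-m_n,m_n]$. Up to an error $o(1)$, we may replace $R$ by $R_n=r_nR_{n-1}$. The unitary $R_{n-1}$ commutes with $P_{W_n}$ and $P_{F_{n-1}}$. So, before $r_n$ is applied, this interval contains a wall with probability at most $(2m_n+1)\omega(h^\kappa)N_n^{-\kappa}$, which tends to zero because $\kappa>2$. Moreover,
\[
(\one-P_{W_n})\,r_n^*P_{W_n}r_n\,(\one-P_{W_n})=\sin^2\eta_n\,P_{F_{n-1}}.
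\]
Up to $o(1)$ in total variation, the pattern is therefore obtained as follows. One measures in $\omega$ which sites have their level in $F_{n-1}$, and turns each of these into a wall, independently, with probability $\sin^2\eta_n$.

By Markov's inequality, with probability $1-o(1)$ at least half of the sites of any given interval are eligible. Since $m_n\eta_n^2\ge n$, with probability $1-o(1)$ there is a wall within distance $m_n/2$ on each side of the origin. Markov's inequality also shows that a wall within distance $\ell_n$ of the origin has probability $O(\ell_n/N_n)=O(1/n)$, and that a level outside $C_n\cup W_n$ in $[-m_n,m_n]$ has probability $O(1/n)$. This proves the first limit in~\eqref{eq:pi}. Two walls at a prescribed distance occur in $[-m_n,m_n]$ with probability at most $(2m_n+1)\eta_n^4+o(1)=o(1)$. This proves the second.

Let $\rho_{n,\ell}$ be the density matrix on $\cD_\ell$ obtained by conditioning $\omega'$ on $Q_{0,\ell}$. Next we show that
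\begin{equation}\label{eq:var}
\sum_\ell\pi_{n,\ell}\tr\rho_{n,\ell}\Bigl(\frac{H_{n,\ell}}{\ell}-e\Bigr)^2\to0.
\end{equation}
Fix $k$ and let $X_x=k^{-1}\sum_{i=1}^k(\tilde h_{x+i}+\tilde V_{x+i,x+i+1}-e)$. The operator $H_{n,\ell}-\ell e$ equals $\sum_{x=0}^{\ell-k-1}X_x$, up to $O(k)$ terms at the ends. By convexity of the square, on $\cD_\ell$,
\[
\Bigl(\frac{H_{n,\ell}}{\ell}-e\Bigr)^2\le\frac2\ell\sum_{x=0}^{\ell-k-1}X_x^2+\frac{O(k)}{\ell^2}\sum_{x=1}^\ell(1+h_x^2).
\]
The projections $Q_{x,\ell}$ whose interiors contain the support of $X_0$ are mutually orthogonal and commute with $X_0$, because $C_n$ is closed. The same is true for $h_0$. So the sum in~\eqref{eq:var} is at most $2\omega'(X_0^2)+O(k/\ell_n)$. Finally $\omega'(X_0^2)\to0$ as $k\to\infty$. This follows from ergodicity, after approximating $\tilde h$ in mean square by a bounded truncation.

\medskip\noindent{\bf Step 3: reduction to a single cell.} Fix $b$. In trace norm, uniformly in $t\in\rr$, as $n\to\infty$,
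\begin{align}
(\omega'\circ\alpha_n^t)_b&=\sum_\ell\pi_{n,\ell}\,\cM_b\bigl(\e^{-\ii tH'_{n,\ell}}\rho_{n,\ell}\,\e^{\ii tH'_{n,\ell}}\bigr)+o(1),\label{eq:new}\\
(\omega'\circ\alpha_{n-1}^t)_b&=\sum_\ell\pi_{n,\ell}\,\cM_b\bigl(\e^{-\ii tH_{n,\ell}}\rho_{n,\ell}\,\e^{\ii tH_{n,\ell}}\bigr)+o(1).\label{eq:old}
\end{align}
To prove~\eqref{eq:new}, let $A$ be supported in $[1,b]$, and let $Q$ be the sum of the $Q_{x,\ell}$ whose interiors contain $[1,b]$. Since $\omega'(Q)\to1$, we may replace $\alpha_n^t(A)$ by $Q\alpha_n^t(A)Q$. Two different cells in this sum prescribe different values of $\Pi_y$ at some site $y\notin[1,b]$, and $\Pi_y$ commutes with $\alpha_n^t(A)$. So the cross terms vanish. Each diagonal term is governed by $\hat H_\ell$, which by~\eqref{eq:dress} may be replaced by $H'_{n,\ell}$ at a cost of $4\|A\|/n$. Summing over $x$ gives~\eqref{eq:new}. The proof of~\eqref{eq:old} is the same, with no collector present.

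Let $\bar\rho_{n,\ell}$ be the infinite-time average of $\rho_{n,\ell}$ under $H'_{n,\ell}$, and set
\[
\mu_n=\sum_\ell\pi_{n,\ell}\cM_b(\bar\rho_{n,\ell}),\qquad\bar\omega_{n,T}=\frac1T\int_0^T(\omega'\circ\alpha_n^t)_b\,\dd t.
\]
By~\eqref{eq:new},
\begin{equation}\label{eq:late}
\sup_{T\ge T_n}\|\bar\omega_{n,T}-\mu_n\|_1\to0.
\end{equation}

\medskip\noindent{\bf Step 4: $\mu_n\to\nu_b$.} For odd $n$, the operators $H_{n,\ell}$ and $H'_{n,\ell}$ give the same infinite-time averages. Averaging~\eqref{eq:old} in time and using~\eqref{eq:late} for $n-1$, we get $\mu_n=\mu_{n-1}+o(1)$. It remains to treat even $n$.

Fix $0<\delta<s/4$. There is $\delta'>0$ such that, for large $n$ and all $\ell\in[\ell_{n-1},m_{n-1}]$,
\begin{equation}\label{eq:sigma}
|u/\ell-e|\le\delta'\quad\Longrightarrow\quad\sigma(H'_{n-1,\ell},u)\ge(s-\delta)\ell+1.
\end{equation}
Indeed, by Proposition~\ref{prop:eq}(3) there are two equilibrium states with entropies greater than $s-\delta$ and energies strictly on either side of $e$. By Proposition~\ref{prop:eq}(4), a mixture of the two corresponding Gibbs states of $H_{n-1,\ell}$ gives $H'_{n-1,\ell}$ the expectation $u$. By concavity it has the required entropy.

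Using the isometries $J_\ell$ and the projection $\Pi$ of step $n-1$, define projections on $[x,x+\ell+1]$ by
\[
\hat Q_{x,\ell,u}=J_\ell\,1_{\{u\}}(H'_{n-1,\ell})\,J_\ell^*\otimes\Pi,\qquad|u/\ell-e|\le\delta'.
\]
They commute with each other. Two different ones whose intervals $[x,x+\ell]$ overlap are orthogonal, since they prescribe different values of $u$ or of some $\Pi_y$. Now let $L\in[\ell_n,m_n]$. By~\eqref{eq:dress}, the projections supported in $[1,L]$ commute with $H_{n,L}$. Let
\[
\mathsf N_L=\sum\ell\,\hat Q_{x,\ell,u},
\]
the sum being over these projections, so that $0\le\mathsf N_L\le L$.

Consider a joint eigenvector of $H_{n,L}$ and of these projections. It belongs to an eigenspace $\cE$ of $H_{n,L}$, and to an eigenvalue $\mathsf N$ of $\mathsf N_L$. It selects a family of disjoint cells of step $n-1$, each with a definite energy $u$. On the subspace where these cells are in the ranges of the $J_\ell$ and are followed by sites with $\Pi=1$, the operator $H_{n,L}$ is a sum of independent copies of the $H'_{n-1,\ell}$ and of an operator on the remaining tensor factor. Apply Lemma~\ref{lem:deg} to each group of cells with the same $(\ell,u)$. By~\eqref{eq:sigma},
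\begin{equation}\label{eq:dim}
\log\dim\cE\ge(s-\delta)\mathsf N-\Gamma_{n-1}\ge(s-\delta)\mathsf N-L/n.
\end{equation}

We also have
\begin{equation}\label{eq:cover}
\sum_L\pi_{n,L}\tr\rho_{n,L}\frac{\mathsf N_L}{L}\to1.
\end{equation}
To see this, let $\hat Q$ be the sum of the $\hat Q_{x,\ell,u}$ with $x<0\le x+\ell$. Replacing $J_\ell$ by $|0\rangle\otimes\one$ changes $\hat Q$ by at most $2/(n-1)$ in norm, because the terms with different $(x,\ell)$ act on orthogonal subspaces. So $\omega'(\hat Q)\to1$, by~\eqref{eq:pi} and~\eqref{eq:var} for $n-1$. The projection $\hat Q$ is supported in $[-\ell_n,\ell_n]$. It commutes with the events that this interval lies in the interior of a given cell of step $n$, and by Step 2 these events have total probability $1-o(1)$. By translation invariance, the left-hand side of~\eqref{eq:cover} is at least the probability that $\hat Q$ and one of these events both occur. This proves~\eqref{eq:cover}.

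Give the pair $(L,\cE)$ the weight $\pi_{n,L}\tr\rho_{n,L}\one_\cE$. By~\eqref{eq:dim} and~\eqref{eq:cover}, outside a set of pairs of weight $o(1)$ we have $\log\dim\cE\ge(s-2\delta)L$. For large $n$ this is at least $\log d_n$. Set
\[
\tilde\rho_L=\sum_\cE\tr(\rho_{n,L}\one_\cE)\frac{\one_\cE}{\dim\cE}.
\]
By Lemma~\ref{lem:basis}, each matrix entry of $\mu_n-\sum_L\pi_{n,L}\cM_b(\tilde\rho_L)$ tends to zero. Since $\delta$ was arbitrary,
\[
\liminf_n\sum_L\pi_{n,L}\frac{S(\tilde\rho_L)}{L}\ge s.
\]
Moreover, $\tilde\rho_L$ has the same energy as $\rho_{n,L}$. Let $Z_L$ be the full partition function of $(\tilde h,\tilde V)$ at $\beta$. By~\eqref{eq:var} and $p(\beta)=s-\beta e$, the non-negative quantities
\[
\frac1L\bigl(\log Z_L+\beta\tr\tilde\rho_LH_{n,L}-S(\tilde\rho_L)\bigr)
\]
have a $\pi_{n,L}$-weighted sum that tends to zero. Markov's inequality and Proposition~\ref{prop:eq}(2) now give $\sum_L\pi_{n,L}\cM_b(\tilde\rho_L)\to\nu_b$. Thus $\mu_n\to\nu_b$ entrywise. As $\mu_n\ge0$ and $\tr\mu_n\le1=\tr\nu_b$, the convergence holds in trace norm.

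\medskip\noindent{\bf Step 5: intermediate times.} Let $A\ge0$ be supported in $[1,b]$, and let $T_{n-1}\le T\le T_n$. On $[-\Lambda_n,\Lambda_n]$, the Hamiltonians of $(\tilde h,\tilde V)$ and $(h^{(n)},V^{(n)})$ agree on the invariant subspace in which all levels lie in $F_n$. This subspace has probability $1-O(1/n)$ in $\omega'$. By~\eqref{eq:LR},
\[
\frac1T\int_0^T\omega'\circ\tilde\alpha^t(A)\,\dd t=\tr\bar\omega_{n,T}A+o(1).
\]
Average~\eqref{eq:new} over $[0,T]$, and split the lengths into three classes.
\begin{itemize}
\item If $t_\ell\le T$, the time average is within $1/n$ of $\bar\rho_{n,\ell}$. These lengths contribute at most $\tr\mu_nA+o(1)$.
\item If $T\le t_{\ell-1}$, then by~\eqref{eq:stag} we may replace $H'_{n,\ell}$ by $H_{n,\ell}$. By~\eqref{eq:old} and~\eqref{eq:late}, these lengths contribute at most $\tr\bar\omega_{n-1,T}A+o(1)=\tr\mu_{n-1}A+o(1)$.
\item At most one length satisfies $t_{\ell-1}<T<t_\ell$. By~\eqref{eq:pi} it contributes $o(1)$.
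\end{itemize}
Together with Step 4, this gives
\[
\limsup_{T\to\infty}\frac1T\int_0^T\omega'\circ\tilde\alpha^t(A)\,\dd t\le2\nu(A)
\]
for all positive local $A$, and hence for all positive $A\in\fA$.

Let $I\subset[0,\infty)$ be measurable. Every weak$^*$ limit point of $T^{-1}\int_{I\cap[0,T]}\omega'\circ\tilde\alpha^t\,\dd t$ is a translation invariant positive functional dominated by $2\nu$. Since $\nu$ is ergodic, it is a multiple of $\nu$. Therefore
\[
\frac1T\int_{I\cap[0,T]}\bigl(\omega'\circ\tilde\alpha^t(A)-\nu(A)\bigr)\dd t\to0,\qquad A\in\fA.
\]
For self-adjoint $A$, take for $I$ the set where the integrand is positive, and then its complement. The theorem follows.\qed

\appendix
\section{Glossary of terms}\label{app}

\begin{itemize}
\item $h$, $E_j$, $c$: the on-site Hamiltonian, its eigenvalues, and the width in (H).
\item $\cH_F$, $P_F$: the span of the levels in $F$, and the projection onto it.
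\item $V$, $H_\ell(V)$, $\cK$: a coupling, the Hamiltonian of $\ell$ sites, and the space of compact couplings.
\item $\alpha_V^t$, $\alpha_T^{0\to\tau}$: the static and the slowly driven dynamics of the infinite chain.
\item $\cSI$: the locally normal, translation invariant states of finite specific energy.
\item $e_V$, $s$, $p$: specific energy, specific entropy and pressure.
\item $\nu_{\beta,V}$: the equilibrium state at inverse temperature $\beta$.
\item $\cM_b(\rho)$: the average of the marginals of $\rho$ on intervals of length $b$.
\item $\Theta$, $\Pi$, $\cX$: the hopping operator of a collector, the projection that marks the left end of a cell, and the cell space.
\end{itemize}

\end{document}
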